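\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}{Observation}
\newtheorem*{thmA}{Theorem~\ref{TH:main}}
\newtheorem*{thmB}{Theorem~\ref{TH:turns}}
\newtheorem*{thmC}{Theorem~\ref{TH:lottery}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Sequential commitment with three players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Before a game of perfect information is played, a mediator goes through its decision nodes and lets the owner of each node commit to an action there.
    Can the nodes be ordered so that the equilibrium outcome is Pareto efficient for all preferences?
    Arieli, Babichenko, and Tennenholtz showed that this is always possible with two players and not always with four.
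    We settle the remaining case:
    with three players, it is impossible already on a binary tree with fifteen decision nodes.
    For games in which the players move in rotation, we obtain a full characterization.
    An efficient order exists if and only if there are two players or at most three moves.
    Drawing the order by public lottery does not help.
    With three or more players in rotation, the probability of efficiency that a lottery can guarantee falls exponentially in the number of moves.
\end{abstract}

\section{Introduction}

Many inefficient outcomes can be traced to a promise that nobody believes.
An investor keeps her money because the entrepreneur would not repay it, although both would gain from a loan that is repaid.
The classic remedy is commitment \citep{Schelling1960}.
If the entrepreneur can give up the option to default, the loan is made.
In larger games, many players have options to give up, and a commitment can serve as a threat as well as a promise.
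It then matters who gets to commit when.

\citet{ABT2017} turn this into a design problem.
A mediator knows the game tree but not the preferences.
She announces an order of the decision nodes, called a \emph{protocol}.
In that order, the owner of each node either commits to one of its actions, publicly and irreversibly, or passes.
The game is then played subject to the commitments.
A protocol is \emph{efficient} if the subgame-perfect outcome is Pareto efficient for every profile of strict preferences.
\citeauthor{ABT2017} prove that every two-player tree has an efficient protocol, and that this fails with four players.
These two results leave the case of three players undecided.

We show that the two-player theorem does not extend to three players.
Moreover, the failure occurs in the most familiar trees, those in which the players simply take turns.
Our results are as follows:
\begin{enumerate}[noitemsep]
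    \item If the first four moves are made by players $1$, $2$, $3$, and $1$, then no protocol is efficient.
    The smallest such tree is binary and has fifteen decision nodes.
    \item If $n \geq 2$ players move in rotation for $T$ moves in total, then an efficient protocol exists if and only if $n = 2$ or $T \leq 3$.
    \item If $n \geq 3$ players move in rotation, then for every public lottery over protocols there are preferences under which the outcome is efficient with probability at most $(38/39)^{\lfloor T/4 \rfloor}$.
\end{enumerate}

\emph{Proof sketch.}
The difficulty is that one tree has to defeat all protocols, and fifteen nodes can be ordered in more than $10^{12}$ ways.
A standard hold-up problem eliminates the protocols that call a node before both of its children.
In every other protocol, we single out an early node of player~$3$ in one half of the tree and an early node of player~$1$ in the other half.
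We then give one counterexample for each of the two orders in which this pair can be called.

The counterexamples must work no matter when the remaining nodes are called.
It is not enough to make the unwanted actions at those nodes bad for everybody, because committing to such an action closes off a branch and thereby acts as a threat.
Instead, we let an unwanted action lead to an outcome that is worst for the player who takes it and attractive to the other two.
A player who makes such a threat is then held to it.

\emph{Related literature.}
The model and the question come from \citet{ABT2017}, which is the closest earlier work.
We use their two-player theorem for one direction of our characterization; all other arguments are given in full below.
\citet{Xiong2018} responds to their four-player impossibility by allowing a more general class of commitment protocols, within which efficiency can always be achieved.
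We keep the original class and determine where it stops working.

In strategic-form games, commitment by discarding one's own actions is studied by \citet{BHR2009}, \citet{Renou2009}, and \citet{DuttaIshii2016}.
When commitments may instead be conditioned on the commitments of others, folk theorems obtain \citep{Tennenholtz2004,KKLS2010}.
Efficient outcomes are then supported in some equilibrium, typically alongside inefficient ones.
\citet{HBF2007} study conditional commitments made in a given order of the players.
In our setting, commitments are unconditional and the equilibrium outcome is unique.

\emph{Outline.}
Section~\ref{SEC:model} sets up the model and two tools for computing equilibrium outcomes.
Section~\ref{SEC:which} contains the impossibility theorem and the characterization.
Section~\ref{SEC:lottery} treats lotteries over protocols, and Section~\ref{SEC:end} lists some open questions.
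The theorems are proved in the Appendix.

\section{Games and protocols} \label{SEC:model}

We first describe the underlying game and then add the commitment stage.
Subsection~\ref{SUB:labels} introduces a compact way to specify preferences.

\subsection{Game trees}

There are $n \geq 2$ \textbf{players}.
A \textbf{game tree} is a finite rooted tree in which each non-terminal node, or \textbf{node} for short, is owned by one player.
The edges leading down from a node are its \textbf{actions}, and each node has at least two.
The leaves are the \textbf{outcomes}.
The root is at \textbf{level}~$1$, its children are at level~$2$, and so on.

A \textbf{profile} gives each player~$i$ a strict ranking $\succ_i$ of the outcomes.
We write $x \succeq_i y$ if $x \succ_i y$ or $x = y$.
Outcome $y$ \textbf{dominates} outcome $x$ if $y \succ_i x$ for every player~$i$.
An outcome is \textbf{Pareto efficient} if no outcome dominates it.

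\subsection{Commitment protocols}

A \textbf{protocol} is a linear order of the nodes.
Together with a profile, it defines a game in two stages.
In the \emph{commitment stage}, the nodes are called one at a time in the order of the protocol.
When a node is called, its owner either \textbf{commits} it to one of its actions or \textbf{passes}.
In the \emph{play stage}, the tree is played from the root.
At a committed node, the committed action is taken.
At any other node, the owner chooses freely.
The players know the protocol and the profile, and they observe all moves.

This is a finite game of perfect information in which no player is indifferent between two outcomes.
By backward induction, all its subgame-perfect equilibria have the same outcome, which we call the \textbf{equilibrium outcome}.
The same holds in every subgame.

\begin{definition}
    A protocol is \textbf{efficient} if its equilibrium outcome is Pareto efficient at every profile.
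\end{definition}

In these terms, the theorem of \citet{ABT2017} states that every two-player game tree has an efficient protocol.

\subsection{Labels and values} \label{SUB:labels}

We specify profiles by attaching a \textbf{label} to each outcome and giving each player a strict ranking of the labels.
Players compare outcomes by their labels, and they all break ties by one fixed numbering of the outcomes.
To give an \emph{action} a label is to give that label to all outcomes below it.

A \textbf{history} is an initial sequence of moves in the commitment stage.
It is \textbf{complete} if all nodes have been called.
A node is \textbf{uncommitted} at a history if it has not yet been called or its owner has passed.
The \textbf{value} $V(h)$ is the label of the equilibrium outcome after history~$h$.
At a complete history, the value is found by backward induction on labels in the play stage.
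At any other history, it is the mover's favorite among the values that her moves lead to.

Three facts follow directly from this recursion.
First, call a node \textbf{idle} if all outcomes below it have the same label.
Moves at idle nodes have no effect on values, so we drop these nodes from the protocol.
Second, a move has no effect on values if earlier commitments have made its node unreachable.
Third, if every action at a node has a label, then passing there has the same effect as committing to the owner's favorite label.

Player $i$ \textbf{secures} a set $L$ of labels at $h$ if she has a continuation strategy that yields a label in $L$ whatever the others do.
She \textbf{avoids} a label if she secures the set of all other labels.
When we describe such a strategy, she passes at all her remaining turns and takes the stated actions in the play stage.
An equilibrium strategy is a best reply in every subgame, which gives our first tool.

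\begin{observation} \label{OBS:secure}
    If player $i$ secures $L$ at $h$, then she ranks $V(h)$ at least as high as her least preferred label in~$L$.
    In particular, if she avoids her worst label, then $V(h)$ is not that label.
\end{observation}

Our main examples have three players, four \textbf{ordinary} labels $x$, $y$, $a$, $b$, and three \textbf{penalties} $\bot_1$, $\bot_2$, $\bot_3$.
Player $i$ ranks $\bot_i$ last.
She ranks the other two penalties, in an arbitrary fixed order, above all ordinary labels.
Our second tool applies to such profiles.
It says when two players can rely on each other to bring about an ordinary label~$z$.

\begin{observation} \label{OBS:plan}
    Let $\{i,j,k\} = \{1,2,3\}$, let $z$ be an ordinary label, and let $h$ be a history.
    Fix a plan that prescribes one move at each remaining turn of $i$ and~$j$.
    Let $H$ consist of $h$ and its extensions in which $i$ and $j$ follow the plan.
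    Suppose that
    \begin{enumerate}[noitemsep,label=\textup{(\alph*)}]
        \item at each complete history in $H$, the value is $z$ or $\bot_k$, and
        \item at each history in $H$, the value is $z$, $\bot_k$, or a label that both $i$ and $j$ rank below~$z$.
    \end{enumerate}
    Then $V(h) \in \{z, \bot_k\}$.
\end{observation}

\begin{proof}
    We show by backward induction that every history in $H$ has value $z$ or~$\bot_k$.
    Complete histories are covered by~(a).
    At a turn of player~$k$, every move stays in~$H$.
    At a turn of $i$ or~$j$, the planned move stays in $H$, so the mover ranks the value at least as high as~$z$.
    By~(b), the value is then $z$ or~$\bot_k$.
\end{proof}

\section{Which trees have an efficient protocol?} \label{SEC:which}

We begin with three ways in which a protocol can fail.
We then show that one of them always occurs once the tree opens with moves by players $1$, $2$, $3$, and~$1$ (Theorem~\ref{TH:main}).
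Finally, we show that the fourth move is needed (Theorem~\ref{TH:turns}).

\subsection{Three sources of inefficiency}

The first example is a familiar hold-up problem and involves only two players.

\begin{example}[A node is called before its children] \label{EX:holdup}
    Player $1$ chooses between two nodes of player~$2$.
    One has outcomes $x$ and $a$, and the other has outcomes $y$ and~$b$.
    The rankings are $y \succ_1 x \succ_1 b \succ_1 a$ and $b \succ_2 y \succ_2 x \succ_2 a$.
    Suppose the root is called first.
    If player $1$ passes, player $2$ commits to $a$ and $b$ and so obtains~$b$.
    She also obtains $b$ if player $1$ commits to the second node.
    Player $1$ therefore commits to the first node.
    The outcome is $x$, which $y$ dominates.
    \hfill $\circ$
\end{example}

The natural response is to call each node after its descendants.
With a third player, this is no longer enough.
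Figure~\ref{FIG:examples} shows two games that make the point.
In discussing them, we assume that nodes are called after their descendants and that the penalties deter as intended.
The Appendix verifies the outcomes under weaker assumptions on timing.

\begin{figure}[!htb]
    \centering
    \begin{tikzpicture}[xscale=1.1,dn/.style={draw,rounded corners,inner sep=3pt}]
        \begin{scope}
            \node[dn] (r) at (0,0) {$r:1$};
            \node[dn] (c) at (-1.5,-1) {$c:2$};
            \node[dn] (d) at (1.5,-1) {$d:2$};
            \node (c0) at (-2.3,-2) {$\bot_2$};
            \node[dn] (u) at (-1,-2) {$u:3$};
            \node[dn] (p) at (1,-2) {$p:3$};
            \node (d0) at (2.3,-2) {$\bot_1$};
            \node (u1) at (-1.5,-3) {$x$};
            \node (u2) at (-0.6,-3) {$b$};
            \node[dn] (q) at (0.5,-3) {$q:1$};
            \node (p0) at (1.6,-3) {$\bot_3$};
            \node (q1) at (0,-4) {$y$};
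            \node (q2) at (1,-4) {$a$};
            \draw (r)--(c) (r)--(d) (c)--(c0) (c)--(u) (d)--(p) (d)--(d0)
                  (u)--(u1) (u)--(u2) (p)--(q) (p)--(p0) (q)--(q1) (q)--(q2);
            \node at (0,-5.4) {$\begin{array}{l}
                y \succ_1 x \succ_1 a \succ_1 b \\
                a \succ_2 b \succ_2 y \succ_2 x \\
                b \succ_3 y \succ_3 x \succ_3 a
            \end{array}$};
        \end{scope}
        \begin{scope}[xshift=6.6cm]
            \node[dn] (r) at (0,0) {$r:1$};
            \node[dn] (c) at (-1.5,-1) {$c:2$};
            \node[dn] (d) at (1.7,-1) {$d:2$};
            \node (c0) at (-2.3,-2) {$\bot_2$};
            \node[dn] (u) at (-1,-2) {$u:3$};
            \node[dn] (p) at (1,-2) {$p:3$};
            \node[dn] (s) at (2.7,-2) {$s:3$};
            \node (u1) at (-1.5,-3) {$y$};
            \node (u2) at (-0.6,-3) {$\bot_1$};
            \node[dn] (q) at (0.5,-3) {$q:1$};
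            \node (p0) at (1.5,-3) {$\bot_3$};
            \node (s1) at (2.3,-3) {$x$};
            \node (s2) at (3.1,-3) {$b$};
            \node (q1) at (0,-4) {$a$};
            \node (q2) at (1,-4) {$\bot_2$};
            \draw (r)--(c) (r)--(d) (c)--(c0) (c)--(u) (d)--(p) (d)--(s)
                  (u)--(u1) (u)--(u2) (p)--(q) (p)--(p0) (s)--(s1) (s)--(s2)
                  (q)--(q1) (q)--(q2);
            \node at (0.3,-5.4) {$\begin{array}{l}
                a \succ_1 y \succ_1 x \succ_1 b \\
                b \succ_2 a \succ_2 y \succ_2 x \\
                y \succ_3 x \succ_3 b \succ_3 a
            \end{array}$};
        \end{scope}
    \end{tikzpicture}
    \caption{The games of Example~\ref{EX:qfirst} (left) and Example~\ref{EX:ufirst} (right).
    Each box shows a node and its owner.
    Player $i$ ranks $\bot_i$ last and the other two penalties first.
    In both games, $y$ dominates~$x$.}
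    \label{FIG:examples}
\end{figure}

\begin{example}[Player $1$ is called first] \label{EX:qfirst}
    In the left game, let $q$ be called first and $u$ second.
    Player $1$ can enforce the label chosen at $u$ by moving to~$c$.
    So can player~$2$, by committing $d$ to~$\bot_1$.
    The label chosen at $q$ therefore prevails only if both of them prefer it.
    If player $1$ chooses~$y$, then player $3$ chooses $b$ and player $2$ enforces it.
    If player $1$ chooses~$a$, then $b$ would lose to~$a$, so player $3$ settles for~$x$.
    As $x \succ_1 b$, the outcome is~$x$.
    \hfill $\circ$
\end{example}

\begin{example}[Player $3$ is called first] \label{EX:ufirst}
    In the right game, let $u$ be called first and let $q$ precede~$s$.
    Suppose player $3$ gives up $y$ by committing $u$ to~$\bot_1$.
    If player $1$ now offers $a$ at~$q$, player $3$ outbids it by offering $b$ at~$s$, and player $2$ takes~$b$.
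    Player $1$ therefore withholds~$a$, and the outcome is~$x$.
    Suppose instead that player $3$ commits to~$y$.
    Player $1$ can then fall back on $y$ and no longer fears~$b$.
    She offers $a$ and obtains it.
    As $x \succ_3 a$, the outcome is~$x$.
    \hfill $\circ$
\end{example}

In both examples, the first player to be called discards an outcome that everyone prefers to the final one.
She does so because keeping it would let the other two reach a deal at her expense.

\subsection{Impossibility with three players}

The two games in Figure~\ref{FIG:examples} fit into the same tree, and they call for opposite orders of $q$ and~$u$.
Example~\ref{EX:holdup} serves to locate a pair $q$, $u$ that is called early enough for one of them to apply.

\begin{theorem} \label{TH:main}
    Suppose that every play has at least four moves and that, for $t = 1, \dots, 4$, all nodes at level $t$ are owned by player~$i_t$.
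    If $i_1$, $i_2$, $i_3$ are distinct and $i_4 \notin \{i_2, i_3\}$, then no protocol is efficient.
    Indeed, there is a list of $39$ profiles such that every protocol has a dominated equilibrium outcome at one or more of them.
\end{theorem}

Taking $(i_1, i_2, i_3, i_4) = (1,2,3,1)$ settles the three-player case.
Together with the theorem of \citet{ABT2017}, we conclude that all $n$-player trees have an efficient protocol if and only if $n = 2$.
Theorem~\ref{TH:main} places no restriction on the number of actions or on what happens after the fourth move.

\subsection{Taking turns}

We can now give a complete answer for trees in which the players move in rotation.

\begin{definition}
    A game tree is a \textbf{rotation tree of length $T$} if every play has exactly $T$ moves and the levels are owned by players $1, 2, \dots, n, 1, 2, \dots$ in this order.
\end{definition}

\begin{theorem} \label{TH:turns}
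    A rotation tree of length $T$ with $n \geq 2$ players has an efficient protocol if and only if $n = 2$ or $T \leq 3$.
\end{theorem}

For $T = 3$, it suffices to call the nodes level by level, starting from the bottom.
Player~$3$ then selects a menu of outcomes, from which players $1$ and $2$ pick one.
We show that, if their pick is dominated by~$y$, then placing $y$ on the menu makes them pick~$y$.
The exploitation seen in Examples~\ref{EX:qfirst} and~\ref{EX:ufirst} thus cannot occur.

\section{Drawing the protocol by lottery} \label{SEC:lottery}

The profile that defeats a protocol depends on that protocol.
A mediator might therefore hope to do well on average by randomizing.
Suppose she draws the protocol from a \textbf{lottery} that does not depend on the profile, and announces the draw before the commitment stage.
In long games, this guarantees almost nothing.

\begin{theorem} \label{TH:lottery}
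    Consider a rotation tree of length $T$ with $n \geq 3$ players.
    For every lottery over protocols, there is a profile at which the equilibrium outcome is Pareto efficient with probability at most $(38/39)^{\lfloor T/4 \rfloor}$.
\end{theorem}

The proof cuts the tree into blocks of four levels and gives each block a random profile from the list in Theorem~\ref{TH:main}.
Players care lexicographically more about earlier blocks.
The blocks are then played independently, and an inefficiency in any block on the equilibrium path makes the final outcome inefficient.
The passage from random profiles to random protocols is the usual averaging argument \citep{Yao1977}.

\section{Concluding remarks} \label{SEC:end}

Ordering the opportunities to commit is a light form of intervention, as it requires no transfers and no knowledge of preferences.
It is enough to guarantee efficiency between two players.
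We have shown that a third player and a fourth move suffice to overturn this guarantee, and that a public lottery does not restore it.
A designer who faces three or more parties thus needs richer instruments, such as those of \citet{Xiong2018}.

Our theorems concern protocols that call each node once, in an order known in advance.
They do not cover a mediator who returns to a node after its owner has passed, or who lets the order depend on earlier moves.
It would be interesting to know whether either change alone restores efficiency.
Another question is to extend Theorem~\ref{TH:turns} beyond rotation.
Theorem~\ref{TH:main} does not apply when, for instance, one player makes every second move and the others share the rest.

\section*{Appendix: Proofs}

\begin{thmA}
    Suppose that every play has at least four moves and that, for $t = 1, \dots, 4$, all nodes at level $t$ are owned by player~$i_t$.
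    If $i_1$, $i_2$, $i_3$ are distinct and $i_4 \notin \{i_2, i_3\}$, then no protocol is efficient.
    Indeed, there is a list of $39$ profiles such that every protocol has a dominated equilibrium outcome at one or more of them.
\end{thmA}

\begin{proof}
    Name the players so that $(i_1, i_2, i_3) = (1,2,3)$.
    Select the root~$r$, two of its children, two children of each of these, and two children of each of those.
    Call the fifteen selected nodes the \emph{core}.
    Now fix a protocol.
    We construct a profile at which the equilibrium outcome has label~$x$, while all players prefer the outcomes with label~$y$.

    \bigskip \noindent
    \textsc{Part I:}
    Suppose that some core node $v$ at level $1$, $2$, or $3$ is called before both of its core children, $v_1$ and~$v_2$.
    Let $i$ own $v$ and let $j$ own $v_1$ and~$v_2$, so that $i \neq j$.
    At $v_1$, give one action the label $x$ and all others the label~$a$.
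    At $v_2$, give one action the label $y$ and all others the label~$b$.
    All remaining outcomes get the label~$\bot$.
    Player $j$ has the ranking $b \succ y \succ x \succ a \succ \bot$.
    Everyone else has the ranking $y \succ x \succ b \succ a \succ \bot$.

    The nodes that are not idle are $v$, $v_1$, $v_2$, and the ancestors of~$v$.
    At an ancestor, every action that leads away from $v$ yields~$\bot$, which is worst for its owner.
    By backward induction, as long as no ancestor is committed away from~$v$, values are the same as in the game that starts at~$v$.
    We may therefore ignore the ancestors.

    If $i$ commits $v$ to~$v_1$, the value is~$x$.
    If she commits it to~$v_2$, the value is~$b$, and any other commitment yields~$\bot$.
    If she passes, both remaining turns belong to~$j$.
    By committing $v_1$ to $a$ and $v_2$ to~$b$, player $j$ makes $i$ choose $b$ in the play stage.
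    As $b$ is $j$'s favorite label, the value after a pass is~$b$.
    Hence $i$ commits to $v_1$, and the equilibrium outcome has label~$x$.

    \bigskip \noindent
    \textsc{Part II:}
    From now on, suppose that every core node at levels $1$ to $3$ is called after at least one of its core children.
    Let $u$ be the first to be called among the core nodes at levels $1$ to~$3$.
    Then $u$ is at level~$3$.
    Let $c$ be its parent, and let $d$ be the other core child of~$r$.
    Let $q$ be the first to be called among $d$ and its core descendants.
    Then $q$ is at level~$4$.
    Let $p$ be its parent, and let $s$ be the other core child of~$d$.
    By construction,
    \begin{equation} \label{EQ:order}
        u \text{ is called before } r, c, d, p, s
        \qquad \text{and} \qquad
        q \text{ is called before } d, p, s.
    \end{equation}

    Depending on which of $q$ and $u$ is called first, we use one of the two profiles in Table~\ref{TAB:profiles}.
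    All players other than $2$ and $3$ get the ranking of player~$1$.
    Values depend only on the ranking that is applied at each node, so we may treat $q$ as owned by player~$1$ even if $i_4 \neq 1$.
    All nodes that are not listed in the table are idle.
    At $u$ and~$q$, a pass has the same effect as one of the commitments, so we need not consider it separately.

    \begin{table}[!htb]
        \renewcommand{\arraystretch}{1.2}
        \centering
        \begin{tabular}{cc | cc | cc}
            & & \multicolumn{2}{c|}{$q$ before $u$ (Part III)} & \multicolumn{2}{c}{$u$ before $q$ (Part IV)} \\
            Node & Owner & One action each & All others & One action each & All others \\ \hline
            $r$ & $1$ & to $c$, to $d$ & $\bot_1$ & to $c$, to $d$ & $\bot_1$ \\
            $c$ & $2$ & to $u$ & $\bot_2$ & to $u$ & $\bot_2$ \\
            $u$ & $3$ & $x$ & $b$ & $y$ & $\bot_1$ \\
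            $d$ & $2$ & to $p$ & $\bot_1$ & to $p$, to $s$ & $\bot_2$ \\
            $p$ & $3$ & to $q$ & $\bot_3$ & to $q$ & $\bot_3$ \\
            $q$ & $1$ & $y$ & $a$ & $a$ & $\bot_2$ \\
            $s$ & $3$ & \multicolumn{2}{c|}{idle} & $x$ & $b$ \\ \hline
            & & \multicolumn{2}{c|}{$y \succ_1 x \succ_1 a \succ_1 b$} & \multicolumn{2}{c}{$a \succ_1 y \succ_1 x \succ_1 b$} \\
            \multicolumn{2}{c|}{Rankings} & \multicolumn{2}{c|}{$a \succ_2 b \succ_2 y \succ_2 x$} & \multicolumn{2}{c}{$b \succ_2 a \succ_2 y \succ_2 x$} \\
            & & \multicolumn{2}{c|}{$b \succ_3 y \succ_3 x \succ_3 a$} & \multicolumn{2}{c}{$y \succ_3 x \succ_3 b \succ_3 a$}
        \end{tabular}
        \caption{The two profiles associated with a pair $(u,q)$.
        Player $i$ ranks $\bot_i$ last and the other two penalties first.
        On a binary tree, these are the games of Figure~\ref{FIG:examples}.}
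        \label{TAB:profiles}
    \end{table}

    \bigskip \noindent
    \textsc{Part III:}
    Suppose that $q$ is called before~$u$.
    By~\eqref{EQ:order}, these are the first two nodes to be called among those that are not idle.
    Let $h_{fg}$ be the history in which $q$ is committed to $f \in \{y,a\}$ and $u$ to $g \in \{x,b\}$.
    The only ordinary labels that remain reachable are $f$ and~$g$.
    At~$h_{fg}$,
    \begin{itemize}[noitemsep]
        \item player $1$ secures $\{g, \bot_2\}$ by moving from $r$ to~$c$;
        \item player $2$ secures $\{g, \bot_1\}$ by moving from $c$ to $u$ and choosing $\bot_1$ at~$d$;
        \item player $3$ avoids $\bot_3$ by moving from $p$ to~$q$.
    \end{itemize}
    By Observation~\ref{OBS:secure}, $V(h_{fg}) \in \{f,g\}$, and players $1$ and $2$ both rank $V(h_{fg})$ at least as high as~$g$.
    As $b \succ_2 y$ and $x \succ_1 a$, we get $V(h_{yb}) = b$ and $V(h_{ax}) = x$.

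    Next, we apply Observation~\ref{OBS:plan} at $h_{ab}$ to players $1$ and $2$, with $z = a$.
    The plan is to commit $d$ to $p$ and to pass at $r$ and~$c$.
    At a complete history that follows the plan, $c$ yields $b$ and $d$ yields $a$ or~$\bot_3$.
    Player $1$ then moves to~$d$, so (a) holds.
    At every history that follows the plan, $r$ and $c$ are uncommitted.
    Player $1$ thus avoids $\bot_1$ by moving to~$c$, and player $2$ avoids $\bot_2$ by moving to~$u$.
    The value is therefore $a$, $\bot_3$, or~$b$.
    Both players rank $b$ below~$a$, so (b) holds.
    Hence $V(h_{ab}) \in \{a, \bot_3\}$, and since $V(h_{ab}) \in \{a,b\}$, we have $V(h_{ab}) = a$.

    If $f = y$, player $3$ chooses at $u$ between $V(h_{yb}) = b$ and $V(h_{yx}) \in \{x,y\}$, and she takes~$b$.
    If $f = a$, she chooses between $V(h_{ab}) = a$ and $V(h_{ax}) = x$, and she takes~$x$.
    As $x \succ_1 b$, player $1$ commits $q$ to~$a$.
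    The equilibrium outcome has label~$x$.

    \bigskip \noindent
    \textsc{Part IV:}
    Suppose that $u$ is called before~$q$.
    By~\eqref{EQ:order}, $u$ is the first node to be called among those that are not idle.
    We examine the two commitments that player $3$ can make there.

    \medskip
    \emph{Step 1: If $u$ is committed to $y$, the value is $a$ or $\bot_3$.}
    We apply Observation~\ref{OBS:plan} to players $1$ and $2$, with $z = a$.
    The plan is to commit $q$ to~$a$, to commit $d$ to~$p$, and to pass at $r$ and~$c$.
    At a complete history that follows the plan, $c$ yields $y$ and $d$ yields $a$ or~$\bot_3$.
    Player $1$ then moves to~$d$, so (a) holds.

    Consider any history that follows the plan.
    Player $1$ secures $\{y, \bot_2\}$ by moving to~$c$, so the value is in $\{y, a, \bot_2, \bot_3\}$.
    Player $2$ avoids $\bot_2$ as follows.
    She moves from $c$ to~$u$.
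    If $d$ has not yet been called, she moves from $d$ to~$s$.
    If $d$ has been called, then so has $q$ by~\eqref{EQ:order}.
    In that case, $d$ is committed to $p$ and $q$ to~$a$, so $\bot_2$ cannot be reached through~$d$.
    The value is therefore $a$, $\bot_3$, or~$y$.
    Players $1$ and $2$ both rank $y$ below~$a$, so (b) holds.

    \medskip
    In Steps 2 and 3, $u$ is committed to~$\bot_1$, so $y$ is unreachable.
    Call a history \emph{quiet} if $r$ is uncommitted or committed to~$d$, and $c$ is uncommitted or committed to~$u$.

    \medskip
    \emph{Step 2: A quiet history at which $q$ is about to be called has value $x$.}
    By~\eqref{EQ:order}, the nodes $d$, $p$, and $s$ have not yet been called.

    Suppose first that player $1$ commits $q$ to~$\bot_2$.
    She then avoids $\bot_1$ by moving to~$d$.
    Player $2$ avoids $\bot_2$ by moving from $c$ to $u$ and from $d$ to~$s$.
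    Player $3$ secures $\{x, \bot_1, \bot_2\}$ by moving from $p$ to $q$ and choosing $x$ at~$s$.
    As $y$ is unreachable, Observation~\ref{OBS:secure} leaves only the value~$x$.

    Suppose next that player $1$ commits $q$ to~$a$.
    We apply Observation~\ref{OBS:plan} to players $2$ and $3$, with $z = b$.
    The plan is to commit $s$ to $b$ and to pass at all their other remaining turns.
    At a complete history that follows the plan, $p$ yields~$a$, so $d$ yields~$b$, while $c$ yields~$\bot_1$.
    Whichever action is taken at~$r$, the label is $b$ or~$\bot_1$, so (a) holds.
    At every history that follows the plan, player $2$ secures $\{a, \bot_1, \bot_3\}$ by moving from $c$ to $u$ and from $d$ to~$p$.
    Player $3$ avoids $\bot_3$ by moving from $p$ to~$q$.
    The value is therefore $b$, $\bot_1$, or~$a$.
    Players $2$ and $3$ both rank $a$ below~$b$, so (b) holds.
    Committing $q$ to $a$ thus leads to $b$ or~$\bot_1$.
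    Player $1$ prefers $x$ to both, which proves the step.

    \medskip
    \emph{Step 3: Every quiet history at which $q$ has not been called has value $x$.}
    We use backward induction, starting from Step~2.
    By~\eqref{EQ:order}, only $r$ and $c$ can be called between $u$ and~$q$.
    A move that keeps the history quiet leads to value~$x$, and passing is such a move.
    It remains to check that no other move is better for the mover.

    If player $1$ commits $r$ to an action that does not lead to~$d$, then only $\bot_1$ and $\bot_2$ can be reached.
    Player $2$ avoids $\bot_2$ by moving from $c$ to~$u$.
    The value is thus~$\bot_1$, which is worst for player~$1$.

    Now suppose that player $2$ commits $c$ to~$\bot_2$.
    If $r$ is already committed to~$d$, then $c$ is unreachable and the value is the same as after a pass.
    Otherwise, $r$ is uncommitted and player $1$ secures $\{\bot_2\}$ by moving to~$c$.
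    The value is then $\bot_2$ or~$\bot_3$.
    Player $3$ avoids $\bot_3$ by moving from $p$ to~$q$.
    The value is thus~$\bot_2$, which is worst for player~$2$.
    This proves the step.

    \medskip
    The history in which $u$ has just been committed to $\bot_1$ is quiet, so it has value~$x$.
    By Step~1, committing $u$ to $y$ leads to $a$ or~$\bot_3$, and player $3$ prefers $x$ to both.
    The equilibrium outcome has label~$x$.

    \bigskip \noindent
    \textsc{Part V:}
    In each profile above, all players rank $y$ above~$x$, and some outcome has label~$y$.
    The equilibrium outcome is therefore dominated.
    It remains to count the profiles.
    Part~I uses one profile for each of the $7$ core nodes at levels $1$ to~$3$.
    Parts~III and~IV each use one profile for each pair $(u,q)$, and there are $4$ choices of $u$ and then $4$ choices of~$q$.
    The total is $7 + 2 \cdot 16 = 39$.
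\end{proof}

\begin{thmB}
    A rotation tree of length $T$ with $n \geq 2$ players has an efficient protocol if and only if $n = 2$ or $T \leq 3$.
\end{thmB}

\begin{proof}
    \textsc{Part I:}
    If $n \geq 3$ and $T \geq 4$, the first four levels are owned by $(1,2,3,1)$ or by $(1,2,3,4)$.
    By Theorem~\ref{TH:main}, no protocol is efficient.
    If $n = 2$, an efficient protocol exists by the theorem of \citet{ABT2017}.

    \bigskip \noindent
    \textsc{Part II:}
    Let $n \geq 3$ and $T \leq 3$.
    The argument below also allows nodes with a single action.
    Appending such nodes to the leaves changes nothing, so we may assume that $T = 3$.
    Take a protocol that calls all nodes at level~$3$, then all nodes at level~$2$, and then the root.
    When a node is called, each of its actions already leads to a definite outcome.
    Passing therefore has the same effect as committing to the owner's favorite action.

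    The game thus runs as follows.
    Player $3$ selects a \emph{menu} $M$, which contains one outcome from each of her nodes.
    For each node $v$ of player~$2$, let $M_v$ be the part of $M$ below~$v$.
    Player $2$ nominates one outcome from each~$M_v$, and player $1$ picks her favorite nominee.

    Let $w_v(M)$ be player $1$'s least preferred outcome in~$M_v$.
    Let $\theta(M)$ be her favorite among the outcomes~$w_v(M)$.
    The outcomes that player $2$ can bring about are exactly those in
    \[
        F(M) = \{ z \in M : z \succeq_1 \theta(M) \}.
    \]
    Indeed, player $1$ ranks her pick at least as high as every nominee, and hence at least as high as every~$w_v(M)$.
    Conversely, player $2$ obtains $z \in F(M)$ by nominating $z$ at the node above it and $w_v(M)$ at every other node~$v$.
    So the menu $M$ leads to player $2$'s favorite outcome in~$F(M)$.

    Let $M$ be an equilibrium menu, let $x$ be the outcome it leads to, and suppose that $y$ dominates~$x$.
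    Obtain $M'$ from $M$ by selecting $y$ at its parent and changing nothing else.
    Let $v^*$ be the node of player $2$ above~$y$.
    For every~$v$, we have
    \[
        y \succ_1 x \succeq_1 \theta(M) \succeq_1 w_v(M).
    \]
    For $v \neq v^*$, we have $w_v(M') = w_v(M)$.
    Moreover, $y \in M'_{v^*} \subseteq M_{v^*} \cup \{y\}$, which gives $y \succeq_1 w_{v^*}(M') \succeq_1 w_{v^*}(M)$.
    It follows that $y \succeq_1 \theta(M') \succeq_1 \theta(M)$, and therefore
    \[
        y \in F(M') \subseteq F(M) \cup \{y\}.
    \]
    Player $2$ prefers $y$ to $x$, her favorite in~$F(M)$.
    So $M'$ leads to~$y$.
    As $y \succ_3 x$, player $3$ gains by selecting $M'$ instead of~$M$, a contradiction.
\end{proof}

\begin{thmC}
    Consider a rotation tree of length $T$ with $n \geq 3$ players.
    For every lottery over protocols, there is a profile at which the equilibrium outcome is Pareto efficient with probability at most $(38/39)^{\lfloor T/4 \rfloor}$.
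\end{thmC}

\begin{proof}
    \textsc{Part I:}
    We first show that lexicographic preferences decompose the game.
    Cut a tree at some level.
    This gives a top tree, whose leaves we call \emph{exits}, and a subtree below each exit~$e$.
    Fix a profile on the top tree and a profile on each subtree.
    Let each player compare two outcomes by their exits if these differ, and by her ranking in the common subtree otherwise.

    A protocol induces a protocol on each piece, and a history $h$ induces a history on each piece.
    Let $e(h)$ be the equilibrium exit of the top tree after its induced history.
    Let $z_e(h)$ be the equilibrium outcome of the subtree below $e$ after its induced history.
    We claim that the equilibrium outcome after $h$ is $z_{e(h)}(h)$.

    For complete histories, this follows by backward induction in the play stage.
    Let $h$ be any other history, and assume the claim for all its proper extensions.
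    Suppose the next node is in the top tree.
    The move there changes none of the outcomes~$z_e$, so the mover picks her favorite attainable exit, just as she does in the top tree alone.
    Suppose instead that the next node is in the subtree below some exit~$e$.
    The move there changes neither the equilibrium exit nor $z_{e'}$ for any $e' \neq e$.
    If $e \neq e(h)$, it has no effect on the outcome.
    If $e = e(h)$, the mover picks her favorite attainable~$z_e$, just as she does in that subtree alone.
    This proves the claim.

    \bigskip \noindent
    \textsc{Part II:}
    Let $m = \lfloor T/4 \rfloor$.
    Each node at one of the levels $1, 5, \dots, 4m-3$ is the root of a \emph{block}, the tree formed by the next four moves.
    As $n \geq 3$, any three consecutive levels have distinct owners.
    Every block therefore satisfies the assumptions of Theorem~\ref{TH:main}.
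    Independently for each block, draw one of its $39$ profiles uniformly at random.
    Each player compares two outcomes in the first block in which their plays take different exits.
    If there is no such block, she uses a fixed numbering of the outcomes.
    This defines a random profile on the whole tree.

    Fix a protocol.
    By repeated use of Part~I, equilibrium play passes through $m$ blocks.
    It leaves each of them by the equilibrium exit of that block under the induced protocol.
    If this exit is dominated within its block, then the final outcome is dominated by every outcome at or below the dominating exit.

    Condition on the profiles drawn for the first $t - 1$ blocks on the equilibrium path.
    They determine the $t$th block on the path, whose profile is still uniformly distributed on its list.
    By Theorem~\ref{TH:main}, its equilibrium exit is dominated with conditional probability at least $1/39$.
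    Hence, the final outcome is Pareto efficient with probability at most $(38/39)^m$.

    This bound holds for every protocol, so it also holds when the protocol is drawn from the lottery independently of the random profile.
    Some realization of the profile then satisfies the same bound.
\end{proof}

\end{document}
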